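\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ax}{{\alpha_{\scriptscriptstyle\mathcal{X}}}}
\newcommand{\ay}{{\alpha_{\scriptscriptstyle\mathcal{Y}}}}
\newcommand{\az}{{\alpha_{\scriptscriptstyle\mathcal{Z}}}}

\title{BSDE with time delayed generators: existence on arbitrary horizons, path regularity and time discretization}
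\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The existence theory for backward stochastic differential equations with time delayed generators (delay BSDE) requires a small Lipschitz constant, horizon or delay. We study the equations in which only the growth of the generator at infinity is restricted, so that bounded generators are admitted on every horizon. We prove that all of them have a weak solution if and only if the measure delaying the control process has a Fourier transform vanishing at infinity. Moving averages therefore always give a solution, even for merely continuous generators. For a point delay there is a bounded Lipschitz system that cannot be solved even with the help of an orthogonal martingale. For every delay measure, Lipschitz generators have strong solutions for a dense set of terminal conditions. In the contractive regime we also prove path regularity for Lipschitz delay FBSDE, replacing an incorrect representation formula, and we show that the scheme proposed by \cite{DRRZ} converges with order $1/2$.
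\end{abstract}

\section*{Introduction}

By the theorem of \cite{PP}, a backward stochastic differential equation (BSDE) with a Lipschitz generator can be solved on any time interval. The situation changes once the generator remembers the solution. Such equations were studied by \cite{DI,DI2}, and in the formulation of \cite{DRRZ} they read
\[
Y_t=\xi+\int_t^T f\Big(s,\int Y_{s+v}\,\ay(\ud v),\int Z_{s+v}\,\az(\ud v)\Big)\ud s-\int_t^T Z_s\,\ud W_s ,
\]
with finite measures $\ay,\az$ on the negative half-line. They describe hedging problems in which the liability depends on earlier values of the portfolio or of the strategy, see \cite{Delong}. Two questions go back to these first papers: whether solutions exist when the Picard map is not a contraction, and whether the equation can be discretized in time.

\cite{DI} prove existence and uniqueness for a small horizon or Lipschitz constant, and they give linear equations without a solution. Smallness of the Lipschitz constant, the horizon or the delay is assumed again in \cite{DRRZ}, \cite{LT} and \cite{CDMZ}. It can be dropped for generators of special form, such as $\int g(s+v,Z_{s+v})\az(\ud v)$ in \citet[Theorem 2.3]{DI}. The linear counterexamples, however, are resonances, caused by the growth of $f$ at infinity. A deterministic equation with a bounded continuous generator is solvable on every interval by Schauder's theorem. One would like to know whether growth is also the only obstruction in the stochastic case.

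Here compactness is available only for laws, which leads to weak solutions: the probability space is enlarged and a martingale orthogonal to $W$ is allowed. \cite{BER} construct weak solutions for bounded generators that depend on the path of $Y$ but not on $Z$. \cite{BR} treat generators without delay that are affine in $Z$, and \cite{MZZ} use analytic estimates for non-degenerate Markovian systems. Nonlinear dependence on $Z$ is the difficulty, because approximating sequences of control processes converge only weakly.

Our main result, Theorem \ref{thm:main}, identifies exactly one further obstruction. Suppose that the slope of $f$ at infinity is small, a condition which bounded and sublinear generators satisfy on every horizon. Then \emph{all such equations have a weak solution if and only if the Fourier transform of $\az$ vanishes at infinity}. The sufficiency needs no Lipschitz condition and covers all moving averages. For every other $\az$, including point delays and the undelayed case $\az=\delta_0$, we build a system with a bounded Lipschitz generator, a point delay in $Y$ and no weak solution. This obstruction disappears under suitable arbitrarily small changes of $\xi$. Indeed, for Lipschitz generators and arbitrary delay measures, Theorem \ref{thm:dense} gives solutions in the Brownian filtration for a dense set of terminal conditions.

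For existence we solve the equation after conditioning on a finite $\sigma$-field, as \cite{CDL} do for mean field games. We then show that the residual is small in $L^2$, although the control processes need not converge. This comes from the Efron--Stein inequality, applied by resampling short pieces of the Brownian path. Resampling was used for BSDE by \cite{GY}, and approximate solvability was studied for Markovian forward-backward systems by \cite{MY} with control methods. The counterexample is in the spirit of the fixed point free maps of \cite{Kakutani}: the equation forces any solution to oscillate faster than it does.

For the second question we return to the contractive regime. \cite{DRRZ} propose a forward scheme modelled on \cite{BD} and leave its convergence open. Convergence rates for Picard schemes with path dependence in the forward variable are studied by \cite{JP}, but we know of none with a delay in $(Y,Z)$. The usual tool is the $L^2$-regularity of \cite{Zhang}. Its extension in \cite{DRRZ} rests on the formula $Z=\nabla Y(\nabla X)^{-1}\sigma$, which fails in the presence of a delay (Remark \ref{rem:false}). We give a different proof, valid for systems with Lipschitz coefficients and degenerate noise, and deduce that the scheme has order $1/2$.

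Section \ref{sec:prelim} collects notation and two lemmas. Section \ref{sec:general} contains the hypotheses, the a priori estimates and the density theorem. The main theorem is proved in Section \ref{sec:weak}. Section \ref{sec:reg} treats path regularity and the scheme.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$. Let $\Omega$ be the space of continuous paths from $[0,T]$ to $\R^d$ that start at the origin, $\IP$ the Wiener measure, $W$ the coordinate process and $(\cF_t)$ its augmented filtration. Vectors and matrices carry the Euclidean norm, and for a pair we put $|(y,z)|=|y|+|z|$. We use the following spaces:
\begin{itemize}
\item $L^p$, the $\cF_T$-measurable random vectors with $\|\xi\|_p=\E[|\xi|^p]^{1/p}<\infty$; we write $\|\cdot\|$ for $\|\cdot\|_2$;
\item $\cH^p$, the progressive processes with $\|Z\|_{\cH^p}=\|(\int_0^T|Z_t|^2\ud t)^{1/2}\|_p<\infty$;
\item $\cS^2$, the continuous adapted processes with $\|Y\|_{\cS^2}=\|\sup_t|Y_t|\,\|<\infty$.
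\end{itemize}
The symbol $\E_t$ denotes conditional expectation at time $t$ in the filtration under consideration. The constant $C$ may change from line to line.

\subsubsection*{Delay measures}

A \emph{delay measure} is a deterministic finite non-negative measure $\rho$ on $(-T,0]$, and $|\rho|$ is its mass. Functions on $[0,T]$ are extended by zero to $\R$, and we set
\[
(\varphi\cdot\rho)(t)=\int\varphi_{t+v}\,\rho(\ud v),\qquad \hat\rho(\lambda)=\int e^{i\lambda v}\rho(\ud v).
\]
An atom at $-T$ would have no effect on the equation. For integrable $\varphi$, the function $\varphi\cdot\rho$ is defined almost everywhere, and for $p\ge1$ and $t>0$
\begin{equation}\label{eq:conv}
\|\varphi\cdot\rho\|_{L^p(0,t)}\le|\rho|\,\|\varphi\|_{L^p(0,t)},\qquad
\int_\R e^{-i\lambda s}(\varphi\cdot\rho)(s)\ud s=\hat\rho(\lambda)\int_\R e^{-i\lambda s}\varphi_s\,\ud s .
\end{equation}
One calls $\rho$ a \emph{Rajchman measure} if $\hat\rho(\lambda)\to0$ as $|\lambda|\to\infty$. Absolutely continuous measures have this property, and so do some singular ones. Measures with an atom and the middle-third Cantor measure do not; see \cite{Lyons}.

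\begin{lemma}\label{lem:compact}
If $\rho$ is a Rajchman measure, then $z\mapsto z\cdot\rho$ is a compact operator on $L^2(0,T)$.
\end{lemma}
\begin{proof}
Let $z_n\to0$ weakly in $L^2(0,T)$. The functions $k_n(\lambda)=\int e^{-i\lambda s}z_n(s)\ud s$ are uniformly bounded, bounded in $L^2(\R)$, and tend to zero pointwise. By \eqref{eq:conv} and Plancherel's identity,
\[
2\pi\int_\R|z_n\cdot\rho|^2\ud s\le|\rho|^2\int_{-R}^R|k_n|^2\ud\lambda+C\sup_{|\lambda|>R}|\hat\rho(\lambda)|^2 .
\]
Let first $n$ and then $R$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:lusin}
Let $\Psi$ be a Borel map from $\Omega$ to a Polish space. Let $W^n,\tilde W^n$ be Brownian motions with $\sup_t|W^n_t-\tilde W^n_t|\to0$ in probability. Then the distance between $\Psi(W^n)$ and $\Psi(\tilde W^n)$ tends to zero in probability.
\end{lemma}
\begin{proof}
By Lusin's theorem, $\Psi$ is uniformly continuous on a compact set of Wiener measure at least $1-\varepsilon$. Both paths lie in this set with probability at least $1-2\varepsilon$.
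\end{proof}

\section{General results on arbitrary horizons}\label{sec:general}

\subsection{The equation and its solutions}

Let $\ay,\az$ be delay measures and put
\[
\alpha=|\ay|\vee|\az|,\qquad \tau=\alpha\,(T+\sqrt T).
\]
We study the delay BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tf\big(s,\Gamma(s)\big)\ud s-\int_t^TZ_s\,\ud W_s,\qquad \Gamma=(Y\cdot\ay,\,Z\cdot\az),
\end{equation}
under the following hypotheses.
\begin{enumerate}[(H1)]
\item $\xi:\Omega\to\R^m$ is Borel and square integrable.
\item $f:\Omega\times[0,T]\times\R^m\times\R^{m\times d}\to\R^m$ is Borel, non-anticipating in $\omega$ and continuous in $(y,z)$.
\item $|f(t,y,z)|\le\phi_t+\kappa(|y|+|z|)$, where $\phi\in\cH^2$ and $\kappa\tau<1$.
\end{enumerate}
In some statements we add a Lipschitz condition, with a constant $K$ of any size.
\begin{enumerate}
\item[(L)] $|f(t,y,z)-f(t,y',z')|\le K(|y-y'|+|z-z'|)$.
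\end{enumerate}
If $|f|\le\phi_t+C(|y|+|z|)^\theta$ with $0\le\theta<1$, then (H3) holds for every horizon and all delay measures.

\begin{definition}
A \emph{strong solution} is a pair $(Y,Z)\in\cS^2\times\cH^2$ satisfying \eqref{eq:bsde}. A \emph{weak solution} consists of a probability space with a filtration $(\cG_t)$ satisfying the usual conditions, a $(\cG_t)$-Brownian motion $W$, a c\`adl\`ag adapted process $Y$, a predictable process $Z$ and a square integrable c\`adl\`ag martingale $N$ such that $\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2\ud t]<\infty$, $\langle N,W\rangle=0$ and
\[
Y_t=\xi(W)+\int_t^Tf\big(W,s,\Gamma(s)\big)\ud s-\int_t^TZ_s\,\ud W_s-(N_T-N_t),\qquad t\in[0,T].
\]
\end{definition}

This is the notion of weak solution used by \cite{BR}.

\begin{remark}
Some restriction on the growth is needed, and uniqueness cannot be expected. Take $T=2$ and $\ay=\delta_{-1}$. For $f=y$, any weak solution satisfies $\E Y_0=\E\xi+\E Y_0$, so there is none unless $\E\xi=0$. This is a variant of \citet[Example 1]{DI}. For $f=2\tanh y$ and $\xi=0$, each of the three roots of $y=2\tanh y$ gives a deterministic solution.
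\end{remark}

\subsection{A priori estimates}

Write $\|(Y,Z)\|_*=\max\{\sup_t\|Y_t\|,\|Z\|_{\cH^2}\}$. Given $\xi\in L^2$ and $F\in\cH^2$, the equation
\begin{equation}\label{eq:plain}
Y_t=\xi+\int_t^TF_s\,\ud s-\int_t^TZ_s\,\ud W_s
\end{equation}
is solved by $Y_t=\E_t[\xi+\int_t^TF_s\ud s]$ and by the integrand $Z$ representing $\xi+\int_0^TF_s\ud s$. This gives the first of the inequalities
\begin{equation}\label{eq:basic}
\|(Y,Z)\|_*\le\Big\||\xi|+\int_0^T|F_s|\ud s\Big\|,\qquad
\Big\|\int_0^T|\Gamma(s)|\ud s\Big\|\le\tau\,\|(Y,Z)\|_* .
\end{equation}
The second holds for every pair of processes, by \eqref{eq:conv} and the inequalities of Minkowski and Cauchy--Schwarz.

\begin{lemma}\label{lem:apriori}
Assume (H1)--(H3).
\begin{enumerate}[(a)]
\item Every strong solution satisfies
\[
\|Y\|_{\cS^2}+\|Z\|_{\cH^2}+\|f(\cdot,\Gamma)\|_{\cH^2}\le C(\|\xi\|+\|\phi\|_{\cH^2}),
\]
where $C$ depends only on $\kappa,\alpha,T$.
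\item If (L) holds with $K\tau<1$, there is exactly one strong solution.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:basic} we have $(1-\kappa\tau)\|(Y,Z)\|_*\le\|\xi\|+\sqrt T\|\phi\|_{\cH^2}$. The rest of (a) follows from (H3), \eqref{eq:conv} and Doob's inequality. Applied to differences, \eqref{eq:basic} shows that the Picard map contracts $\|\cdot\|_*$ by the factor $K\tau$. Its fixed point has $Y\in\cS^2$ by Doob's inequality.
\end{proof}

Part (b) is the argument of \cite{DI}. In our notation, the condition of \citet[Theorem 2.2]{DRRZ} implies $8K^2\alpha^2T\max\{1,T\}<1$ and hence $K\tau<1$.

\subsection{Strong solutions for a dense set of terminal conditions}

\begin{theorem}\label{thm:dense}
Assume (H2), (H3) and (L), and let $\ay,\az$ be arbitrary delay measures. The terminal conditions for which \eqref{eq:bsde} has a strong solution are dense in $L^2$.
\end{theorem}

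We first read the equation forward in time. Let $w\in\Omega$ and let $(\mu,z)$ be a pair of integrable functions on $[0,T]$. By (L) and \eqref{eq:conv}, Picard iteration gives a unique continuous solution $\iota$ of
\[
\iota_t=\int_0^tf\big(w,s,((\mu-\iota)\cdot\ay)(s),(z\cdot\az)(s)\big)\ud s .
\]
It depends measurably and without anticipation on $(w,\mu,z)$. Put $\Lambda(w,\mu,z)=\iota_T$. If $\mu',z',F'$ are integrable, $\iota'=\int_0^\cdot F'_s\ud s$ and $\Gamma'=((\mu'-\iota')\cdot\ay,z'\cdot\az)$, then Gronwall's lemma yields
\begin{equation}\label{eq:gronwall}
\sup_t|\iota_t-\iota'_t|\le C\int_0^T\Big(|\mu_s-\mu'_s|+|z_s-z'_s|+\big|f(w,s,\Gamma'(s))-F'_s\big|\Big)\ud s ,
\end{equation}
with $C$ depending only on $K,\alpha,T$.

For $\eta\in L^2$ let $\Xi^\eta=(M,Z)$, where $M_t=\E_t\eta=\E\eta+\int_0^tZ_s\ud W_s$. Compute $\iota$ from $(W,M,Z)$ and set $Y=M-\iota$. Then $(Y,Z)$ is a strong solution of \eqref{eq:bsde} with terminal condition
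\begin{equation}\label{eq:shoot}
\eta-\Lambda(W,\Xi^\eta).
\end{equation}
We have to choose $\eta$ so that \eqref{eq:shoot} is close to a prescribed $\xi$.

\begin{proposition}\label{prop:bounded}
Theorem \ref{thm:dense} holds if $f$ is bounded.
\end{proposition}
\begin{proof}
Fix $\xi\in L^2$. The constants below do not depend on $n$.

\textsf{Step 1: A finite-dimensional problem.}
Let $h=T/n$ and $t_i=ih$. Choose a Borel map $\chi:\R^d\to\R^d$ with finite range and $\E|\chi(W_h)-W_h|\le n^{-2}$. Let $\cA$ be the finite $\sigma$-field generated by $\chi_i=\chi(W_{t_{i+1}}-W_{t_i})$, $0\le i<n$. By \eqref{eq:gronwall}, the map
\[
\eta\mapsto\E\big[\xi+\Lambda(W,\Xi^\eta)\,\big|\,\cA\big]
\]
is continuous on the finite-dimensional space of $\cA$-measurable vectors. Its values have norm at most $\|\xi\|+T\sup|f|$. Brouwer's theorem provides a fixed point $\eta$. Write $\Xi=\Xi^\eta$ and $\Lambda_n=\Lambda(W,\Xi)$. Both $\Xi$ and the associated process $\Gamma$ are bounded in $\cH^2$, and \eqref{eq:shoot} equals
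\[
\E[\xi|\cA]-\big(\Lambda_n-\E[\Lambda_n|\cA]\big).
\]
It remains to show that $\xi-\E[\xi|\cA]$ and $\Lambda_n-\E[\Lambda_n|\cA]$ tend to zero in $L^2$.

\textsf{Step 2: Resampling the data.}
On an extension of the space, let $W,W',W''$ be conditionally independent and identically distributed given $(\chi_i)$. Each is a Brownian motion, and $\E\max_i|W_{t_i}-W'_{t_i}|\le2/n$. Hence $W-W'\to0$ uniformly in probability. If $\zeta$ is a square integrable function of $W$ and $\zeta'$ one of $(W',W'')$, then $\E[\zeta'|W]$ is $\cA$-measurable, so that
\begin{equation}\label{eq:best}
\|\zeta-\E[\zeta|\cA]\|\le\|\zeta-\E[\zeta'|W]\|\le\|\zeta-\zeta'\| .
\end{equation}
By Lemma \ref{lem:lusin}, $\xi(W)-\xi(W')\to0$ in probability. The convergence holds in $L^2$ because both terms have a fixed law. Thus $\E[\xi|\cA]\to\xi$.

Regard $\Xi$ as a function of the Brownian path. By \eqref{eq:best},
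\begin{multline}\label{eq:split}
\|\Lambda_n-\E[\Lambda_n|\cA]\|\le\big\|\Lambda(W,\Xi(W))-\Lambda(W',\Xi(W))\big\|\\
+\big\|\Lambda(W',\Xi(W))-\Lambda(W',\Xi(W''))\big\| .
\end{multline}
By \eqref{eq:gronwall}, the first term is at most
\[
C\Big\|\int_0^T\big|f(W,s,\Gamma(s))-f(W',s,\Gamma(s))\big|\ud s\Big\| .
\]
For fixed $s$ and $R$, Lemma \ref{lem:lusin} gives $\sup_{|\theta|\le R}|f(W,s,\theta)-f(W',s,\theta)|\to0$ in probability. The set $\{|\Gamma|>R\}$ has $\ud\IP\otimes\ud s$-measure at most $CR^{-2}$. Since $f$ is bounded, the first term tends to zero.

\textsf{Step 3: Resampling the solution.}
We use the Efron--Stein inequality \citep[Theorem 3.1]{BLM}. If $\zeta$ is a square integrable function of finitely many independent variables, and $\zeta^{(i)}$ is obtained by replacing the $i$-th one with an independent copy, then $2\E|\zeta-\E\zeta|^2\le\sum_i\E|\zeta-\zeta^{(i)}|^2$.

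Call $(W_t-W_{t_i})_{t\in[t_i,t_{i+1}]}$ the $i$-th piece of $W$. Given $W'$, the paths $W$ and $W''$ are independent and identically distributed. Their pieces are independent too, because $\chi_i$ constrains only the $i$-th piece. Let $W^{(i)}$ be $W$ with its $i$-th piece taken from $W''$. This is again a Brownian motion.

Since $\eta$ is a function of $(\chi_j)$, on $[t_i,t_{i+1})$ we have
\[
M_t=u_i(t,\chi_0,\dots,\chi_{i-1},W_t-W_{t_i}),
\]
where $u_i$ solves the backward heat equation in its first and last arguments. The process $Z$ is the gradient of $u_i$ in the last argument. Passing from $W$ to $W^{(i)}$ changes none of the $\chi_j$. Consequently $\Xi(W)$ and $\Xi(W^{(i)})$ \emph{agree outside} $[t_i,t_{i+1}]$. Apply the Efron--Stein inequality conditionally on $W'$, and then \eqref{eq:gronwall}. The square of the last term in \eqref{eq:split} is at most
\[
C\sum_{i<n}\E\Big[\Big(\int_{t_i}^{t_{i+1}}|\Xi_s(W)-\Xi_s(W^{(i)})|\ud s\Big)^2\Big]\le4Ch\,\E\int_0^T|\Xi_s|^2\ud s .
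\]
This tends to zero with $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $\xi\in L^2$. Let $f^n$ be $f$ followed by the projection onto the ball of radius $n$. It satisfies (H3) and (L) with the same $\phi,\kappa,K$. Proposition \ref{prop:bounded} gives $\xi^n\to\xi$ in $L^2$ and strong solutions $(Y^n,Z^n)$ for the data $(\xi^n,f^n)$. Put
\[
\eta^n=\xi^n+\int_0^Tf^n(s,\Gamma^n(s))\ud s,\qquad\psi^n=\phi+\kappa|\Gamma^n|,\qquad G_n=\int_0^T\psi^n_s\,\ud s .
\]
Insert $\eta^n$ in \eqref{eq:shoot}, formed with the original generator $f$. By \eqref{eq:gronwall}, the resulting terminal condition differs from $\xi^n$ by at most
\[
C\int_0^T|f-f^n|(s,\Gamma^n(s))\ud s\le C\min\Big\{G_n,\ \frac1n\int_0^T|\psi^n_s|^2\ud s\Big\}.
\]
This tends to zero in probability by Lemma \ref{lem:apriori}. It suffices to prove that $(G_n^2)$ is uniformly integrable.

The linear map sending a random variable to its integrand has norm at most one from $L^2$ to $\cH^2$ and is bounded from $L^4$ to $\cH^4$. By Riesz--Thorin interpolation, its norm from $L^p$ to $\cH^p$ is bounded by constants $c_p\ge1$ with $c_p\to1$ as $p\downarrow2$. Fix $p>2$ with $q=\kappa\alpha(T+c_p\sqrt T)<1$, and define
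\[
\|\zeta\|_{(\varepsilon)}=\inf\{\|\zeta_1\|+\varepsilon\|\zeta_2\|_p:\ \zeta=\zeta_1+\zeta_2\}.
\]
This norm is monotone in $|\zeta|$. We have $|Y^n_t|\le\E_t[|\xi^n|+G_n]$ and $|\eta^n|\le|\xi^n|+G_n$, and $Z^n$ is the integrand of $\eta^n$. Estimating the two parts of a decomposition separately, we obtain
\[
\|G_n\|_{(\varepsilon)}\le\Big\|\int_0^T\phi_s\ud s\Big\|_{(\varepsilon)}+q\big(\|\xi^n\|_{(\varepsilon)}+\|G_n\|_{(\varepsilon)}\big).
\]
Since $(\xi^n)$ converges in $L^2$, it follows that $\sup_n\|G_n\|_{(\varepsilon)}\to0$ as $\varepsilon\to0$. By H\"older's inequality, $\|G_n\1_E\|\le\|G_n\|_{(\varepsilon)}$ whenever $\IP(E)^{1/2-1/p}\le\varepsilon$. This is the required uniform integrability.
\end{proof}

\section{Weak solutions and the Fourier transform of the delay}\label{sec:weak}

\begin{theorem}\label{thm:main}
Let $T>0$ and let $\az$ be a delay measure. The following are equivalent.
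\begin{enumerate}[(i)]
\item $\az$ is a Rajchman measure.
\item For all dimensions $m,d$, every delay measure $\ay$ and all data satisfying (H1)--(H3), equation \eqref{eq:bsde} has a weak solution.
\item Equation \eqref{eq:bsde} has a weak solution whenever $m=5$, $d=1$, $\ay$ is a Dirac measure, $\xi=0$, and $f$ is bounded and satisfies (H2) and (L).
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). We prove the other two implications in turn.

\subsection{Existence for Rajchman measures}

\begin{proof}[Proof that (i) implies (ii)]
\textsf{Step 1: Approximation and tightness.}
Project the values of $f$ onto the ball of radius $n$, and convolve in $(y,z)$ with a smooth probability density supported in $\{|y|+|z|\le1/n\}$. The resulting generators $f^n$ are bounded and Lipschitz. They satisfy (H3) with $\phi+\kappa$ in place of $\phi$, and for each $(\omega,t)$ they converge to $f$ locally uniformly. Proposition \ref{prop:bounded} gives $\xi^n\to\xi$ in $L^2$ and strong solutions $(Y^n,Z^n)$ for $(\xi^n,f^n)$. Set
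\[
F^n=f^n(\cdot,\Gamma^n),\quad I^n=\int_0^\cdot F^n_s\ud s,\quad J^n=\int_0^\cdot Z^n_s\ud s,\quad M^n=Y^n+I^n,\quad V^n=Z^n\cdot\az .
\]
Then $M^n$ is a martingale with integrand $Z^n$ and final value $\eta^n=\xi^n+I^n_T$. By Lemma \ref{lem:apriori}, $F^n$ and $Z^n$ are bounded in $\cH^2$, and $\eta^n$ is bounded in $L^2$.

The laws of $I^n$ and $J^n$ are therefore tight on the space of continuous paths. The laws of $V^n$ are tight on $L^2(0,T)$ by Lemma \ref{lem:compact}. This is the only use of (i). Orthogonality of martingale increments gives
\[
\int_0^{T-r}\E|M^n_{t+r}-M^n_t|^2\ud t\le r\|\eta^n\|^2 .
\]
So $M^n$ is bounded in mean square in the Sobolev space $H^{1/4}(0,T)$, and its laws are tight on $L^2(0,T)$.

By the theorems of Prokhorov and Skorokhod we may pass to a subsequence and a new probability space on which
\[
(W^n,I^n,J^n,M^n,V^n)\to(W,I,J,M,V)\quad\text{almost surely}.
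\]
Here $W^n$ is a Brownian motion, and the variables with index $n$ are the same functions of $W^n$ as they were of the coordinate process.

\textsf{Step 2: The generator.}
By Fatou's lemma, $\liminf_n\int_0^T|Z^n_s|^2\ud s$ has finite expectation. Almost surely, some subsequence of $Z^n$, depending on the sample point, converges weakly in $L^2(0,T)$. Its limit is determined by $J$. Thus
\[
J=\int_0^\cdot Z_s\ud s,\qquad\E\int_0^T|Z_s|^2\ud s<\infty,\qquad V=Z\cdot\az .
\]
Put $Y=M-I$. Then $\Gamma^n\to\Gamma=(Y\cdot\ay,Z\cdot\az)$ in the norm of $L^2(0,T)$, almost surely.

For each $t$, the difference $f^n(W^n,t,\cdot)-f(W^n,t,\cdot)$ tends to zero locally uniformly in probability, because $W^n$ has a fixed law. The same holds for $f(W^n,t,\cdot)-f(W,t,\cdot)$ by Lemma \ref{lem:lusin}. Hence $F^n\to f(W,\cdot,\Gamma)$ in $\ud\IP\otimes\ud t$-measure. As $F^n$ is bounded in mean square, the convergence also holds in mean. Lemma \ref{lem:lusin} gives in addition $\xi^n\to\xi(W)$ in probability. Therefore
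\begin{equation}\label{eq:limit}
I=\int_0^\cdot f(W,s,\Gamma(s))\ud s,\qquad\eta^n\to\eta:=\xi(W)+I_T\quad\text{in probability},
\end{equation}
and $\eta$ and $\sup_t|I_t|$ are square integrable.

\textsf{Step 3: The martingale part.}
Let $(\cG^0_t)$ be the filtration generated by the continuous process $(W,I,J,\int_0^\cdot M_s\ud s)$, and let $(\cG_t)$ be its usual augmentation. Let $H$ be a bounded continuous function of this process stopped at $t$. The corresponding variable with index $n$ is a function of $W^n$ stopped at $t$. Passing to the limit, we find that the increments of $W$ after $t$ are independent of $\cG^0_t$. So $W$ is a $(\cG_t)$-Brownian motion. For $t<t'\le T$ we also obtain
\[
\E\Big[H\Big(\eta-\frac1{t'-t}\int_t^{t'}M_s\ud s\Big)\Big]=0,\qquad
\E\Big[H\Big(\eta\,(W_T-W_t)^\top-(J_T-J_t)\Big)\Big]=0 .
\]
Indeed both identities hold for each $n$, and the integrands are bounded in $L^{3/2}$.

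By Lebesgue's differentiation theorem, for almost every $t$ the variable $M_t$ is $\cG^0_t$-measurable up to null sets, and the first identity gives $M_t=\E[\eta|\cG^0_t]$. This equals $\E[\eta|\cG_t]$ except for countably many $t$. We may thus choose the c\`adl\`ag martingale $\E[\eta|\cG_t]$ as the representative of $M$. This does not alter $\Gamma$ as an element of $L^2(0,T)$, and $M_T=\eta$.

By continuity in $t$, the second identity extends to bounded $\cG_t$-measurable $H$. It says that $MW^\top-J$ is a martingale, so $\langle M,W\rangle=J$. The derivative $Z$ of $J$ has a predictable version, and $N=M-M_0-\int_0^\cdot Z_s\ud W_s$ is orthogonal to $W$. By \eqref{eq:limit}, $(Y,Z,N)$ is a weak solution.
\end{proof}

\subsection{Non-existence for all other measures}

We construct a system containing a martingale $M$, with integrand $Z^M$, and a penalty $S\ge0$. The penalty vanishes only if $Z^M=0$ and $Z^M\cdot\az\neq0$, which is impossible. A rapidly oscillating $Z^M$ nevertheless makes the penalty small, because it is weakly close to zero and is not damped by $\az$. The system is arranged so that an expected penalty $p>0$ forces oscillations whose penalty is at most $p/3$.

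\begin{proof}[Proof that (iii) implies (i)]
Suppose that $\rho=\az$ is not a Rajchman measure, and fix $\gamma$ with $0<\gamma<\limsup_{\lambda\to\infty}|\hat\rho(\lambda)|$. A Brownian rescaling of time dilates $T$ and the delay measures. It preserves this upper limit, the class of generators in (iii) and weak solvability. Since $\rho((-T,-T+\varepsilon))\to0$ as $\varepsilon\to0$, we may assume that
\begin{equation}\label{eq:scale}
T\ge10,\qquad\rho((-T,4-T))\le\gamma/10 .
\end{equation}
Choose $(\lambda_n)_{n\ge0}$ with $\lambda_0\ge60$, $\lambda_{n+1}\ge2\lambda_n$ and $|\hat\rho(\lambda_n)|\ge\gamma$. Put $c=\gamma/20$.

\textsf{Step 1: Oscillating martingales.}
Let $\varsigma$ be the sign of $W_3-W_2$. For $t\in[3,4]$ define
\begin{gather*}
a^n_t=\cos(\lambda_nt),\qquad I^n_t=\int_3^ta^n_s\,\ud W_s,\qquad E^n_t=\exp\Big(\frac12\int_3^t(a^n_s)^2\ud s\Big),\\
\zeta^n_t=a^n_tE^n_t\cos I^n_t,\qquad\mu^n_t=\varsigma E^n_t\sin I^n_t=\int_3^t\varsigma\,\zeta^n_s\,\ud W_s,\qquad B_t=e^{(t-3)/2}\sin(W_t-W_3).
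\end{gather*}
We set $a^n=\zeta^n=0$ outside $[3,4]$, and $\mu^n=B=0$ on $[0,3]$. The processes $\zeta^n,\mu^n,B$ are bounded by $2$, the last two are martingales on $[0,4]$, and $\E\zeta^n_t=a^n_t$.

For $x\in(0,1]$ let $a(x),\zeta(x),\mu(x)$ be equal to $a^n,\zeta^n,\mu^n$ at $x=2^{-n}$ and affine in $x$ between these points. Put $\mu(0)=0$. Then $|\partial_x\mu_4(x)|\le8/x$, so $x\mapsto x\mu_4(x)$ is Lipschitz on $[0,1]$ with constant $10$. We claim that for $x\in(0,1]$
\begin{equation}\label{eq:osc}
\big|\E_t[\mu_4(x)B_4]-\mu_t(x)B_t\big|\le x\quad(3\le t\le4),\qquad
\int_3^T|(a(x)\cdot\rho)(t)|\ud t\ge2c .
\end{equation}

Let $2^{-n-1}\le x\le2^{-n}$. Write $\vartheta=\int_t^4a^n_s\ud s$ and $w=W_t-W_3$. Expressing a product of sines through cosines, we get
\[
\E_t[\mu^n_4B_4]-\mu^n_tB_t=\frac\varsigma2E^n_te^{(t-3)/2}\Big[(e^{\vartheta}-1)\cos(I^n_t-w)-(e^{-\vartheta}-1)\cos(I^n_t+w)\Big].
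\]
This holds in any filtration for which $W$ is a Brownian motion. The modulus is at most $e\sinh|\vartheta|\le4|\vartheta|\le8/\lambda_n$. The same bound holds for the index $n+1$, and $8/\lambda_n\le16x/\lambda_0\le x$. This proves the first claim.

In the convex combination $a(x)$, one index $j\in\{n,n+1\}$ has weight at least $1/2$. Direct integration gives
\[
\Big|\int_3^4e^{-i\lambda_jt}a_t(x)\ud t\Big|\ge\frac14-\frac3{\lambda_0}\ge\frac15 .
\]
By \eqref{eq:conv}, $\int_\R|a(x)\cdot\rho|\ud t\ge\gamma/5$. The integrand vanishes for $t<3$, and by \eqref{eq:scale} the half-line $t>T$ contributes at most $\gamma/10$. This proves the second claim.

\textsf{Step 2: The equation.}
Take $\ay=\delta_{-5}$ and $\xi=0$, and name the components $Y=(P,A,M,Q,R)$. For $y\in\R^5$, let $\bar y_P,\bar y_A$ be the projections of $y_P,y_A$ onto $[0,1]$, and let $\bar y_M$ be the projection of $y_M$ onto $[-2,2]$. With $s=t-5$, define $f(t,y,z)$ by
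\begin{align*}
f^P&=\tfrac13\min\Big\{1,\ \1_{[1,2)}(s)(c-y_R)^++\1_{[2,3)}(s)|y_M|+\1_{[3,4)}(s)|y_Q-y_MB_s|\Big\},\\
f^A&=\1_{[0,1)}(s)\,\bar y_P,\\
f^M&=\1_{[4,5)}(s)\big((1-\bar y_A)\bar y_M+\bar y_A\,\mu_4(\bar y_A)\big),\\
f^Q&=\1_{[4,5)}(s)\,\bar y_MB_4,\\
f^R&=\1_{[3,T]}(t)\min\{|z_M|,2|\rho|\}.
\end{align*}
This generator is bounded and satisfies (H2) and (L).

Assume that a weak solution exists. The first four components of $f$ vanish before time $5$, and at time $s+5$ they are evaluated at $y=Y_s$. Put
\[
S=\int_0^Tf^P(t,\Gamma(t))\ud t\in[0,1],\qquad p=\int_0^1P_s\,\ud s .
\]
For $t\le5$ we have $P_t=\E_tS\in[0,1]$ and $|M_t|\le2$. Moreover $A_t=\E_tp$, which equals $p$ on $[1,5]$. The projections are thus inactive, and
\begin{align}
M_t&=\E_t\Big[(1-p)\int_4^5M_s\ud s+p\,\mu_4(p)\Big],\qquad Q_t=\E_t\Big[B_4\int_4^5M_s\ud s\Big],&&t\le5,\label{eq:MQ}\\
R_t&=\E_t\int_3^T\min\big\{|(Z^M\cdot\rho)(s)|,2|\rho|\big\}\ud s,&&t\le3.\label{eq:R}
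\end{align}
Taking $t=4$ and $t=5$ in \eqref{eq:MQ} gives
\begin{equation}\label{eq:force}
pM_4=p\,\mu_4(p),\qquad M_5-M_4=(1-p)\int_4^5(M_s-M_4)\ud s .
\end{equation}
The function $k(s)=\|M_s-M_4\|$ is non-decreasing and right-continuous on $[4,5]$, with $k(4)=0$ and $k(5)\le\int_4^5k(s)\ud s$. Hence $k=0$. After time $5$ the martingale part of $M$ is constant, since the whole integral of $f^M$ is $\cG_5$-measurable. We conclude that
\[
Z^M=0\ \text{ on }[4,T],\qquad Q_t=\E_t[M_4B_4]\ \text{ for }t\le4 .
\]

\textsf{Step 3: We have $S\le p/3$.}
Consider first the event $\{p>0\}$, which lies in $\cG_1$. On it, \eqref{eq:force} gives $M_t=\mu_t(p)$ for $t\in[1,4]$. In particular $M=0$ on $[2,3)$, and $|Q-MB|\le p$ on $[3,4)$ by \eqref{eq:osc}. Furthermore
\[
Z^M\cdot\rho=(Z^M\1_{[0,1]})\cdot\rho+\varsigma\,(\zeta(p)\cdot\rho).
\]
The first summand is $\cG_1$-measurable, and the second is bounded by $2|\rho|$. The $\sigma$-field $\cG_2$, the symmetric sign $\varsigma$ and the family $(\zeta^n)$ are independent. For real $u$ and $|v|\le2|\rho|$, at least one of the two numbers $\min\{|u\pm v|,2|\rho|\}$ is not smaller than $|v|$. Hence \eqref{eq:R}, Jensen's inequality and \eqref{eq:osc} yield
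\[
R_2\ge\frac12\,\E_2\int_3^T|(\zeta(p)\cdot\rho)(s)|\ud s\ge\frac12\int_3^T|(a(p)\cdot\rho)(s)|\ud s\ge c .
\]
So $R_t=\E_tR_2\ge c$ for $t\in[1,2]$ on this event. Only the third term of $f^P$ contributes, and $S\le p/3$.

On $\{p=0\}$ we have $P_s=0$ for almost every $s\in[0,1]$. Since $P_s=\E_sS$,
\[
\E[S\1_{\{p=0\}}]\le\int_0^1\E[S\1_{\{P_s=0\}}]\ud s=0 .
\]
Thus $S\le p/3$ almost surely.

\textsf{Step 4: The contradiction.}
We have $\E p=\E S\le\E p/3$, so $S=0$. By right-continuity, $M=0$ on $[2,3)$ and $MB=Q$ on $[3,4)$. The first identity and the martingale property give $M=0$, and hence $Z^M=0$, on $[0,3)$. The second shows that $MB$ is a martingale on $[3,4)$, so
\[
0=\langle M,B\rangle_t=\int_3^tZ^M_s\,e^{(s-3)/2}\cos(W_s-W_3)\,\ud s,\qquad3\le t<4 .
\]
The cosine is non-zero almost everywhere. Together with Step 2, this gives $Z^M=0$ on $[0,T]$. By \eqref{eq:R}, $R=0$ on $[1,2]$, and therefore $S\ge\min\{1,c\}/3>0$. This contradiction shows that there is no weak solution.
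\end{proof}

\begin{remark}
If $\az=\delta_{-r}$ with $0<2r\le T$, one can rescale so that $r=5$. The counterexample then has the same point delay in $Y$ and in $Z$. The choice $\az=\delta_0$ shows that the existence theorem of \cite{BER} does not extend to generators that are also Lipschitz functions of the current value $Z_t$. In each case, Theorem \ref{thm:dense} shows that the solvable terminal conditions form a dense set which is not closed. The construction uses five components and a random generator. We leave open whether the Rajchman condition is necessary within the class of scalar equations.
\end{remark}

\section{Path regularity and time discretization of delay FBSDE}\label{sec:reg}

Let $\ax$ be a third delay measure. We consider the decoupled system
\begin{equation}\label{eq:fbsde}
\begin{aligned}
X_t&=x+\int_0^tb(s,X_s)\ud s+\int_0^t\sigma(s,X_s)\ud W_s,\\
Y_t&=g(X_T)+\int_t^Tf\big(s,\Theta(s)\big)\ud s-\int_t^TZ_s\,\ud W_s,
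\end{aligned}
\end{equation}
where $\Theta=(X\cdot\ax,Y\cdot\ay,Z\cdot\az)$. All dimensions are arbitrary, and $\sigma$ may be degenerate. We assume:
\begin{enumerate}
\item[(F)] The functions $b,\sigma,g,f$ are deterministic, uniformly Lipschitz in the space variables and uniformly $\frac12$-H\"older in time. In $(y,z)$, the generator satisfies (L) with $q:=K\tau<1$.
\end{enumerate}
By Lemma \ref{lem:apriori} there is a unique strong solution. Constants in this section depend only on the bounds in (F), the sizes of the coefficients at the origin, $x$, $T$, the dimensions and the masses of the delay measures.

\begin{remark}\label{rem:false}
\citet[Theorem 4.2]{DRRZ} state that $Z_t=\nabla Y_t(\nabla X_t)^{-1}\sigma(t,X_t)$, where $\nabla$ is the derivative in the initial point $x$. Take $X=x+W$, $g=0$, $f(t,x,y,z)=\varepsilon x$ with $\varepsilon>0$, and $\ax=\delta_{-r}$ with $0<r<T$. Then $Y_t=\varepsilon\,\E_t\int_{(t-r)^+}^{T-r}X_s\ud s$, so that
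\[
\nabla Y_t=\varepsilon\,(T-\max\{r,t\}),\qquad Z_t=\varepsilon\,(T-r-t)^+ .
\]
These differ for every $t\in(0,T)$. A change of $x$ moves the remembered past, while a change of the noise at time $t$ does not. A valid formula is \eqref{eq:rep} below.
\end{remark}

\subsection*{Path regularity}

For a partition $\pi=(t_i)$ of $[0,T]$ with mesh $|\pi|$, let $\bar Z^\pi$ be equal to $(t_{i+1}-t_i)^{-1}\E_{t_i}\int_{t_i}^{t_{i+1}}Z_s\ud s$ on $[t_i,t_{i+1})$. This is the orthogonal projection of $Z$ onto the adapted step processes.

\begin{theorem}\label{thm:reg}
Under (F) we have $\|Y_t-Y_s\|^2\le C|t-s|$ for $s,t\in[0,T]$. For all partitions $\pi$ and all $r>0$,
\[
\|Z-\bar Z^\pi\|^2_{\cH^2}\le C|\pi|,\qquad\int_\R\|Z_{t+r}-Z_t\|^2\ud t\le Cr .
\]
\end{theorem}
\begin{proof}
Mollification in space preserves the bounds in (F) and approximates the coefficients uniformly. By the stability of SDE and \eqref{eq:basic}, the solutions $(Y,Z)$ converge in $\|\cdot\|_*$, and the three estimates pass to the limit. We may therefore assume that the coefficients are continuously differentiable in space. Let $f_x,f_y,f_z$ be the derivatives of $f$ along $(s,\Theta(s))$, and write $\|\zeta\|_u=(\E_u|\zeta|^2)^{1/2}$ in this proof.

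\textsf{Step 1: The representation of $Z$.}
For $u\in[0,T]$ consider the linear equation
\begin{equation}\label{eq:linear}
U_t=\zeta+\int_t^T\big(\varphi+f_y\,(U\cdot\ay)+f_z\,(V\cdot\az)\big)(s)\,\ud s-\int_t^TV_s\,\ud W_s,\qquad t\in[u,T],
\end{equation}
with $U=V=0$ before $u$. The proof of Lemma \ref{lem:apriori} gives a unique solution. Multiplying the equation by indicators of events in $\cF_u$, we obtain
\begin{equation}\label{eq:cond}
\|U_t\|_u+\Big\|\Big(\int_u^T|V_s|^2\ud s\Big)^{1/2}\Big\|_u\le C\Big\||\zeta|+\int_u^T|\varphi_s|\ud s\Big\|_u,\qquad t\in[u,T].
\end{equation}
Let $J^u$ be the derivative of the forward flow started at $(u,X_u)$, with $J^u_u=\mathrm{Id}$ and $J^u=0$ before $u$. Let $(U^u,V^u)$ solve \eqref{eq:linear}, column by column, with $\zeta=\nabla g(X_T)J^u_T$ and $\varphi=f_x\,(J^u\cdot\ax)$. Put $P_u=U^u_u$. By \eqref{eq:cond}, $|P_u|\le C$. We claim that
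\begin{equation}\label{eq:rep}
Z_u=P_u\,\sigma(u,X_u)\quad\text{almost surely, for almost every }u .
\end{equation}

Let $D$ be the Malliavin derivative, $\mathbb D_{1,2}$ its domain, and $\IL_{1,2}$ the space of adapted processes in $L^2(0,T;\mathbb D_{1,2})$. If $Z\in\cH^2$ and $\int_0^TZ\ud W\in\mathbb D_{1,2}$, then $Z\in\IL_{1,2}$ and $D_u\int_0^TZ\ud W=Z_u+\int_u^TD_uZ\,\ud W$ \citep[Lemma 5.1]{EPQ}. So if $\xi\in\mathbb D_{1,2}$ and $F\in\IL_{1,2}$ in \eqref{eq:plain}, then $Y,Z\in\IL_{1,2}$. For almost every $u$, the pair $(D_uY,D_uZ)$ then solves \eqref{eq:plain} on $[u,T]$ with data $(D_u\xi,D_uF)$, and $Z_u=D_uY_u$.

As in \cite{DI2}, we apply this to the Picard iterates $(Y^k,Z^k)$ of \eqref{eq:fbsde}, started from zero. The chain rule and \eqref{eq:basic} give
\[
\|(D_uY^{k+1},D_uZ^{k+1})\|_*\le C+q\,\|(D_uY^k,D_uZ^k)\|_*
\]
for each component of $D$. The iterates are thus bounded in the Hilbert space $\IL_{1,2}$, which therefore contains their limits $Y$ and $Z$. We may now differentiate \eqref{eq:fbsde} itself. Since $D_uX=J^u\sigma(u,X_u)$, uniqueness for \eqref{eq:linear} gives $D_uY=U^u\sigma(u,X_u)$. This proves \eqref{eq:rep}.

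\textsf{Step 2: The increments of $P$.}
Fix $u<v$ and put
\[
h=v-u,\qquad H=\int_u^v\big(|J^u_s|+|U^u_s|+|V^u_s|\big)\ud s,\qquad\nu^2=\E_u\int_u^v|V^u_s|^2\ud s .
\]
By \eqref{eq:cond}, $\nu\le C$ and $\|H\|_u\le C(h+\sqrt h\,\nu)$.

On $[v,T]$ we have $J^u=J^vJ^u_v$. Hence the pair $(U^u-U^vJ^u_v,\,V^u-V^vJ^u_v)\1_{[v,T]}$ solves \eqref{eq:linear} from time $v$, with $\zeta=0$ and
\[
\varphi=f_x\,\big((J^u\1_{[u,v)})\cdot\ax\big)+f_y\,\big((U^u\1_{[u,v)})\cdot\ay\big)+f_z\,\big((V^u\1_{[u,v)})\cdot\az\big).
\]
By \eqref{eq:conv}, $\int_u^T|\varphi_s|\ud s\le CH$. As $H$ is $\cF_v$-measurable, \eqref{eq:cond} at time $v$ gives $|U^u_v-P_vJ^u_v|\le CH$. On $[u,v)$ the generator of $U^u$ is the same process $\varphi$. It follows that
\[
\Delta:=P_v-P_u=\int_u^vV^u_s\,\ud W_s-P_v(J^u_v-\mathrm{Id})+\varrho,\qquad|\varrho|\le CH .
\]
The standard estimates for the flow are $\|J^u_v-\mathrm{Id}\|_u\le C\sqrt h$ and $|\E_uJ^u_v-\mathrm{Id}|\le Ch$. Taking conditional norms, we obtain $\nu\le\|\Delta\|_u+C\sqrt h$. Taking conditional expectations and writing $P_v=P_u+\Delta$, we then obtain
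\[
|\E_u\Delta|\le C\big(h+\sqrt h\,\|\Delta\|_u\big).
\]
Now $\|\Delta\|_u^2=\E_u|P_v|^2-|P_u|^2-2\langle P_u,\E_u\Delta\rangle$, and $P$ is bounded. Young's inequality gives
\begin{equation}\label{eq:quasi}
\E_u|P_v-P_u|^2\le2\big(\E_u|P_v|^2-|P_u|^2\big)+C(v-u).
\end{equation}

\textsf{Step 3: Summation.}
Let $s_0<\dots<s_l$ be any points of $[0,T]$, and put $\Delta_i=P_{s_{i+1}}-P_{s_i}$. By \eqref{eq:quasi}, $\E_{s_k}\sum_{i\ge k}|\Delta_i|^2\le C$ for every $k$. With $w_i=1+\sup_{t\le s_i}|X_t|^2$ and $w_{-1}=0$,
\[
\E\sum_iw_i|\Delta_i|^2=\E\sum_k(w_k-w_{k-1})\,\E_{s_k}\sum_{i\ge k}|\Delta_i|^2\le C\,\E w_l\le C .
\]
Define $Z_u$ by \eqref{eq:rep} for every $u$. Since $P$ is bounded and $\|\sigma(v,X_v)-\sigma(u,X_u)\|^2\le C(v-u)$, we get
\begin{equation}\label{eq:variation}
\sup_u\|Z_u\|^2\le C,\qquad\sum_i\|Z_{s_{i+1}}-Z_{s_i}\|^2\le C .
\end{equation}
By the first bound, the second remains true for points in $\R$. Take $s_i=t+ir$ and integrate over $t\in[0,r]$ to obtain the translation estimate. By the projection property and \eqref{eq:variation},
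\[
\|Z-\bar Z^\pi\|^2_{\cH^2}\le|\pi|\sum_i\sup_{t\in[t_i,t_{i+1})}\|Z_t-Z_{t_i}\|^2\le C|\pi| .
\]
Finally, the first bound in \eqref{eq:variation} gives $\|f(s,\Theta(s))\|\le C$ for almost every $s$. The estimate for $Y$ then follows from \eqref{eq:fbsde}.
\end{proof}

\subsection*{Convergence of the forward scheme}

Let $h=T/n$, $t_i=ih$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$, and let $X^\pi$ be the Euler approximation of $X$. Discrete processes are taken constant on each $[t_i,t_{i+1})$. For such a process,
\[
(\varphi\cdot\rho)(t_i)=\sum_{j\le i}\varphi_{t_j}\,\rho\big([t_j-t_i,\,t_{j+1}-t_i)\big).
\]
Start from $(Y^{\pi,0},Z^{\pi,0})=0$. Given the $k$-th iterate, define
\begin{align*}
F^k_{t_i}&=f\big(t_i,(X^\pi\cdot\ax)(t_i),(Y^{\pi,k}\cdot\ay)(t_i),(Z^{\pi,k}\cdot\az)(t_i)\big),\\
Y^{\pi,k+1}_{t_i}&=\E_{t_i}\Big[g(X^\pi_T)+h\sum_{i\le j<n}F^k_{t_j}\Big],\\
Z^{\pi,k+1}_{t_i}&=\frac1h\,\E_{t_i}\Big[\Big(g(X^\pi_T)+h\sum_{i<j<n}F^k_{t_j}\Big)\Delta W_i^\top\Big].
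\end{align*}
This is the scheme proposed at the end of \cite{DRRZ}, with the intervals in the weights measured from the current time $t_i$. As there, conditional expectations are taken to be exact.

\begin{theorem}\label{thm:scheme}
Under (F), for all $n\ge1$ and $k\ge0$,
\[
\sup_{t\in[0,T]}\|Y_t-Y^{\pi,k}_t\|+\|Z-Z^{\pi,k}\|_{\cH^2}\le C\big(\sqrt h+q^k\big).
\]
\end{theorem}
\begin{proof}
Put $F=f(\cdot,\Theta)$ and
\[
d_k=\|(Y-Y^{\pi,k},Z-Z^{\pi,k})\|_*,\qquad e_k=\Big\|\int_0^T|F_s-F^k_s|\ud s\Big\| .
\]
The Euler scheme satisfies $\sup_t\|X_t-X^\pi_t\|\le C\sqrt h$. Hence $\|Y_{t_i}-Y^{\pi,k+1}_{t_i}\|\le e_k+C\sqrt h$.

Since $\int_0^{t_{i+1}}F^k_s\ud s$ is $\cF_{t_i}$-measurable, $Z^{\pi,k+1}$ is the projection onto adapted step processes of the integrand of $g(X^\pi_T)+\int_0^TF^k_s\ud s$. Hence $\|\bar Z^\pi-Z^{\pi,k+1}\|_{\cH^2}\le e_k+C\sqrt h$. With Theorem \ref{thm:reg} we obtain
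\[
d_{k+1}\le e_k+C\sqrt h .
\]

For a delay measure $\rho$, let $\rho^h$ be its image under $v\mapsto h\lfloor v/h\rfloor$. A step process satisfies $(\varphi\cdot\rho)(t_i)=(\varphi\cdot\rho^h)(t)$ for $t\in[t_i,t_{i+1})$. The translation estimate of Theorem \ref{thm:reg} also holds for $X$ and $Y$, since they are bounded and $\frac12$-H\"older in $L^2$ on $[0,T]$. Minkowski's inequality therefore gives
\[
\|\varphi\cdot\rho-\varphi\cdot\rho^h\|_{\cH^2}\le C\sqrt h\qquad\text{for }\varphi\in\{X,Y,Z\}.
\]
So, at a cost of $C\sqrt h$ in $e_k$, we may replace in $F$ the time by the preceding grid point, the three measures by their images, and $X$ by $X^\pi$. The images have the same masses as the original measures. Thus (L) and the second inequality in \eqref{eq:basic} give $e_k\le q\,d_k+C\sqrt h$. Altogether $d_{k+1}\le q\,d_k+C\sqrt h$, and the claim follows from $q<1$.
\end{proof}

The order $1/2$ cannot be improved for step processes, as the example $Y=W$ shows. It is reached after a number of iterations proportional to $\log n$.

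\end{document}
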